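\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\Prob}{\mathbf{P}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\ep}{\epsilon}
\DeclareMathOperator{\haf}{haf}
\DeclareMathOperator{\per}{per}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{Permanents and Hafnians at the Perfect Matching Threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that at the moment when the random graph process loses its last isolated vertex, the number of perfect matchings is already asymptotically uniform modulo every odd integer. Subject to parity, the same holds for the non-isolated part of $G(n,p)$ for all $(1/2+\ep)\ln n/n\le p\le 1/2$, and the constant $1/2$ is sharp. The results also cover bipartite graphs and random signs. In particular, with high probability the permanent of a sparse random sign matrix is non-zero unless the matrix has a zero row or column.
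\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a graph whose edges carry integer weights. Its hafnian $\haf G$ is the sum, over all perfect matchings, of the product of the weights in the matching. When all weights equal one, this is the number of perfect matchings. When $G$ is bipartite with sides of equal size, it is the permanent of the biadjacency matrix.

The determinant of a sparse random matrix stops vanishing as soon as the zero rows and columns disappear. The proofs of this study kernel vectors, which have no counterpart for the permanent. We show that the permanent and the hafnian nevertheless obey the same rule, and that they become equidistributed modulo odd numbers at the same moment.

We consider the random graph $G(n,p)$ and the random bipartite graph $G(n,n,p)$, in which each possible edge is present independently with probability $p$. Either graph may be \emph{unsigned}, with all edges of weight $1$, or \emph{signed}, with independent uniform weights $\pm1$. Call a graph \emph{balanced} if it has an even number of vertices (in the first model) or sides of equal size (in the second).

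\begin{fact}\label{fact:trivial}
If $G$ has an isolated vertex or is not balanced, then $\haf G=0$.
\end{fact}

Write $G^\circ$ for $G$ with its isolated vertices deleted. Our main result says that once these two obstructions are removed, no residue is preferred.

\begin{theorem}\label{thm:main}
For every $\ep>0$ there is $c>0$ such that the following holds. Let $(1/2+\ep)\ln n/n\le p\le 1/2$ and let $G$ be $G(n,p)$ or $G(n,n,p)$, signed or unsigned. Let $\mathcal E$ be an event which is determined by the set of isolated vertices and on which $G^\circ$ is balanced. Then for every odd $m\le n$ and every integer $x$,
\[
\Prob\big(\mathcal E\text{ and }\haf G^\circ\equiv x \bmod m\big)=\frac{\Prob(\mathcal E)}{m}+O(n^{-c}).
\]
\end{theorem}

There is also a hitting time version. Give each possible edge an independent uniform label in $[0,1]$, let $G_t$ consist of the edges with label at most $t$, and let $\tau$ be the first time at which $G_t$ has no isolated vertex. A classical result \cite{BT} is that $G_\tau$ has a perfect matching with high probability.

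\begin{theorem}\label{thm:hit}
There is $c>0$ such that in both models, signed or unsigned, with $n$ even in the first model,
\[
\Prob(\haf G_\tau\equiv x\bmod m)=\frac1m+O(n^{-c})
\]
for every odd $m\le n$ and every integer $x$.
\end{theorem}

\begin{remark}
Both restrictions in Theorem \ref{thm:main} are needed. If $p=\gamma\ln n/n$ with $0<\gamma<1/2$, then with high probability two vertices of degree one have the same neighbor, and $\haf G^\circ=0$. Modulo $2$ the permanent is the determinant, so the number of perfect matchings of $G(n,n,1/2)$ is odd with limiting probability $\prod_{i\ge1}(1-2^{-i})\approx0.289$.
\end{remark}

Take $\mathcal E$ to be the event that no vertex is isolated. The Poisson law for the number of isolated vertices then gives the limit law in the critical window.

\begin{corollary}
Fix a real $a$ and an odd $m$, and let $p=(\ln n+a)/n$. Put $\sigma=\exp(-e^{-a})$ for $G(n,p)$ with $n$ even, and $\sigma=\exp(-2e^{-a})$ for $G(n,n,p)$. Then $\Prob(\haf G\equiv x\bmod m)$ tends to $\sigma/m$ if $x\not\equiv0$, and to $1-\sigma+\sigma/m$ if $x\equiv0$.
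\end{corollary}

The \emph{permanental rank} of a matrix \cite{Yu} is the largest order of a square submatrix with non-zero permanent.

\begin{corollary}\label{cor:rank}
Let $p$ be as in Theorem \ref{thm:main}. Consider an $n\times n$ matrix with independent entries, equal to $0$ with probability $1-p$ and to each of $\pm1$ with probability $p/2$. With probability $1-O(n^{-c})$, its permanental rank is the smaller of the number of non-zero rows and the number of non-zero columns.
\end{corollary}

These results are modeled on the theorem of Costello and Vu \cite{CV} that, in the same range of $p$, the adjacency matrix of $G(n,p)^\circ$ is non-singular with high probability. Addario-Berry and Eslava \cite{AE} proved a hitting time version of that theorem. For cokernels over finite fields and the $p$-adic integers, sharp thresholds for universality were found by Lee \cite{Lee} and by Jung, Lee and Yu \cite{JLY}.

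For permanents with cancellation, the earlier work that we know concerns dense matrices. Tao and Vu \cite{TV} proved that a random sign matrix has non-zero permanent with high probability. Kwan and Sauermann \cite{KwS} did so in the symmetric case. Hunter, Kwan and Sauermann \cite{HKS1} obtained exponential anticoncentration when the atoms of the entries are bounded away from one. Ghasemi, Gross and Kopparty \cite{GGK} conjectured that the permanent of a uniform matrix over a finite field of odd order is asymptotically uniform, and this was recently proved by Sun, Yang and Zeng \cite{SYZ}. For a fixed non-constant distribution modulo an odd prime $\ell$, it was shown in \cite{HKS2} that each residue has probability $1/\ell+O(\ell^{-3})+o(1)$. In the present paper dense matrices serve only as the base of an induction. The main work is to reach the threshold.

Section 2 describes the strategy and states four lemmas, and Section 3 derives the results from them. Sections 4 to 8 prove the lemmas, and Section 9 lists some questions.

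\medskip
\textbf{Notation.} We take $n$ large throughout. The letter $c$ denotes a positive constant that may change from line to line. We write $e(t)=\exp(2\pi i t)$, and $\|t\|$ for the distance from $t$ to the nearest integer.

\section{Outline of the proof and the main lemmas}

We treat both models together. The bipartite model has two \emph{sides}, opposite to each other. The other model has one side, which is its own opposite. A \emph{pair} always consists of two vertices on opposite sides, and a missing edge has weight zero.

Fix an odd $m$ and $\theta=a/m$ with $0<a<m$. The \emph{bias} of a random weighted graph $X$ is
\[
b(X)=|\E\, e(\theta\haf X)|.
\]
All our bounds are uniform in $\theta$. For $\alpha\le1/2$, an \emph{$\alpha$-lazy} variable equals each of $\pm1$ with probability $\alpha/2$ and is zero otherwise.

We start from the key idea of \cite{CV}, which goes back to \cite{CTV}: expose the matrix minor by minor, and show with an exponential potential that the rank deficiency drifts to zero. Let $M$ be an infinite matrix of independent $\alpha$-lazy entries, and let $M_t$ be its leading $t\times t$ minor. Given a real $\vartheta$, call a square matrix \emph{heavy} if its permanent $P$ satisfies $\|\vartheta P\|\ge1/6$. Let $H_\vartheta(N,k)$ be the number of heavy matrices among $M_{N-k},\dots,M_{N-1}$, and put $\rho=1-\alpha/2$.

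\begin{lemma}\label{lem:drift}
Fix $\alpha\in(0,1/2]$. There is $\lambda<1$ such that $\E\rho^{H_\vartheta(N,k)}=O(\lambda^k)$, uniformly over $N\ge k$ and $\|\vartheta\|\ge1/6$.
\end{lemma}

Any single minor may fail to be heavy with constant probability, so the drift alone says little about the last one. The next lemma shows that the bias depends on $k$ nested minors at once. This is the only step that would fail for the determinant.

\begin{lemma}\label{lem:plant}
Fix $\alpha\in(0,1/4]$. There is $c_1>0$ such that if $2\alpha\le p\le1/2$, $1\le k\le c_1n$, and $G$ is a balanced $G(n,p)$ or $G(n,n,p)$, signed or unsigned, then
\[
b(G)\le O(e^{-cn})+\sup_{N\ge k}\E\rho^{H_\vartheta(N,k)},\qquad \vartheta=2^k\theta .
\]
\end{lemma}

In a sparse graph the drift argument breaks down, because there is no kernel vector with which to show that many minors are non-zero. Instead we compress the graph into a smaller and denser one. Our comparison inequality can turn any vertex into an isolated one with about the probability that it had of being isolated originally, and this loss is too large at the threshold. To avoid it, we first assign to each vertex some random edges whose number is revealed but whose other endpoints are not.

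Divide the vertices into four \emph{blocks} $S,U_1,U_2,U_3$, with arrows
\[
S\to U_1,\qquad U_1\to U_2,\qquad U_2\to U_3,\qquad U_3\to U_1 .
\]
If there is an arrow from the block of $v$ to the block of $u$, the pair $vu$ is \emph{owned} by $v$. A pair of block vertices with no owner is \emph{free}.

\begin{definition}\label{def:layered}
A random weighted graph $X$ is \emph{$(n,p)$-layered} if its vertex set is the disjoint union of a set $A$ and four blocks, each having between $n/4-n^{0.95}$ and $n/4+1$ vertices on each side, and the following hold.
\begin{enumerate}
\item The weights of the pairs meeting $A$ are constants, and $\haf X[A]=\pm1$. (The set $A$ may be empty.)
\item Each free pair is an edge with probability $p$.
\item The edges owned by a block vertex $v$ form a uniform $k_v$-subset of the pairs it owns, where $k_v$ is a constant with $10^{-3}\ln n\le k_v\le n/100$.
\item The edges in (2) and (3) all have weight $1$, or all have uniform signs.
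\end{enumerate}
All the random choices are independent.
\end{definition}

Put $K=10^5$ and $p_0=K^{-2}$.

\begin{lemma}\label{lem:reveal}
Let $G$ be as in Theorem \ref{thm:main} with $p\le p_0$, or let $G=G_\tau$. One can reveal partial information about $G$ such that, with probability $1-O(n^{-c})$, the set of isolated vertices is determined and has size at most $n^{0.9}$, and the conditional law of $G^\circ$ is $(n,p')$-layered. Here $p'=p$ in the first case and $p'=\tau>0.9\ln n/n$ in the second, and each block has at least $n/4-3n^{0.9}$ vertices on each side. If $np\ge100\ln n$, we may replace the probability by $1-O(n^{-2})$ and assume that no vertex is isolated.
\end{lemma}

Let $\beta(n,p)$ be the bias of the signed $G(n,p)$ or $G(n,n,p)$, according to the model. In the first model, $\beta(n,p)$ is used only for even $n$.

\begin{lemma}\label{lem:compress}
Let $\ln n/(2n)\le p\le p_0$. If $X$ is balanced and $(n,p)$-layered, then
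\[
b(X)\le O(n^{-2})+\max_{n/(50K)\le n'\le n}\beta(n',K^2p/4).
\]
\end{lemma}

The proof of Lemma \ref{lem:compress} uses a second idea from \cite{CV}: in a sparse random graph, every small set of vertices has a neighbor that is joined to it by exactly one edge.

\section{Proof of the main results from the lemmas}

\emph{Dense graphs.} Suppose $p_0\le p\le1/2$, and use Lemma \ref{lem:plant} with $\alpha=p_0/2$. Put $k_0=\lfloor c_1n/2\rfloor$ and assume $m\le2^{k_0}$. Since $m$ is odd, $\|2^{k_0}\theta\|\ge1/m$. Doubling a number $t$ with $\|t\|<1/6$ doubles $\|t\|$, so some $k\in[k_0,2k_0]$ has $\|2^k\theta\|\ge1/6$. Lemmas \ref{lem:drift} and \ref{lem:plant} give
\begin{equation}\label{eq:dense}
b(G)=O(e^{-cn})\qquad\text{for balanced $G$, } p_0\le p\le1/2,\ m\le e^{cn}.
\end{equation}

\emph{Layered graphs.} We claim that under the hypotheses of Lemma \ref{lem:compress}, and for $m\le n$,
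\begin{equation}\label{eq:layered}
b(X)=O(n^{-1/3}).
\end{equation}
By Lemmas \ref{lem:reveal} and \ref{lem:compress}, whenever $100\ln N/N\le q\le p_0$ we have
\[
\beta(N,q)\le O(N^{-2})+\max_{N/(50K)\le N'\le N}\beta(N',K^2q/4).
\]
Apply Lemma \ref{lem:compress} to $X$, and then iterate this inequality until the density exceeds $p_0$.

After $t\ge1$ steps the density is $p_t=(K^2/4)^tp\le1/4$, and the size satisfies $n/(50K)^t\le n_t\le n$. Hence $n_tp_t\ge500^tnp\ge100\ln n_t$, so the iteration is allowed. Also $(K^2/4)^t\le n$ and $50K\le(K^2/4)^{3/4}$, so $t\le\ln n$ and $n_t\ge n^{1/4}$. The errors therefore add up to $O(n^{-1/2}\ln n)$. At the last step \eqref{eq:dense} applies, because $m\le n\le n_t^4$. This proves \eqref{eq:layered}.

\emph{The theorems.} By Fourier inversion,
\[
\Big|\Prob(\mathcal E,\ \haf G^\circ\equiv x)-\frac{\Prob(\mathcal E)}m\Big|\le\max_{0<a<m}\big|\E\,\mathbf 1_{\mathcal E}\,e(a\haf G^\circ/m)\big| .
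\]
If $p\le p_0$, reveal the information in Lemma \ref{lem:reveal}. Outside an event of probability $O(n^{-c})$, it determines whether $\mathcal E$ holds, and if $\mathcal E$ holds then \eqref{eq:layered} bounds the conditional bias. If $p>p_0$, an isolated vertex exists only with probability $O(e^{-cn})$, and we use \eqref{eq:dense}. This proves Theorem \ref{thm:main}. The same argument with $\mathcal E$ the sure event proves Theorem \ref{thm:hit}.

\emph{Corollary \ref{cor:rank}.} The matrix is that of the signed $G(n,n,p)$, and the upper bound on its permanental rank is trivial. Let $m$ be the largest odd number not exceeding $n$. For $p>p_0$ the claim follows from Theorem \ref{thm:main}. For $p\le p_0$, apply Lemma \ref{lem:reveal}, and balance $G^\circ$ by deleting at most $n^{0.9}$ vertices of $S$ from the larger side. No arrow points to $S$, so the graph is still layered. By \eqref{eq:layered} and Fourier inversion, its permanent vanishes with probability at most $1/m+O(n^{-1/3})$. It is a submatrix of the required order. \qed

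\section{Proof of Lemma \ref{lem:drift}}

We need only a very weak Littlewood--Offord estimate: if $\|y\|\ge1/6$, $r$ is real and $\xi$ is $\alpha$-lazy, then
\begin{equation}\label{eq:LO}
\Prob(\|r+\xi y\|\ge1/6)\ge\alpha/2 .
\end{equation}
Suppose instead that $r-y,r,r+y$ have representatives $u,v,w\in(-1/6,1/6)$ modulo one. The integer $u+w-2v$ has absolute value less than one, so it is zero. Then $y\equiv w-v=(w-u)/2$, which contradicts $\|y\|\ge1/6$. Thus one of the three values of $\xi$ works, and \eqref{eq:LO} follows.

Let $D_t$ be $t$ minus the largest order of a heavy submatrix of $M_t$. The empty matrix has permanent one and is heavy, so $D_t$ is defined and $D_0=0$. Clearly $D_{t+1}\le D_t+1$, and $D_t=0$ exactly when $M_t$ is heavy.

Suppose $D_t=d\ge1$, and fix a heavy submatrix with rows $I$ and columns $J$, each of size $t-d$. Expose the entries of the new column in the rows $I$. For each of the $d$ old rows $i\notin I$, consider the submatrix with rows $I\cup\{i\}$ and columns $J\cup\{t+1\}$. Its permanent is a constant plus the entry $(i,t+1)$ times the heavy permanent. These $d$ entries are independent, so by \eqref{eq:LO} one of the $d$ submatrices is heavy with probability at least $1-\rho^d$. (Growing minors in this way is due to Tao and Vu \cite{TV}; see also \cite{HKS2}.)

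The enlarged submatrix still misses $d$ old columns. Repeating the argument with the new row gives
\[
\Prob(D_{t+1}\le d-1\mid M_t)\ge q_d:=(1-\rho^d)^2 .
\]

Choose $d_0$ with $q_{d_0}\ge0.9$. Put $u_1=\alpha/4$, and let $u_{d+1}=q_1u_d/2$ for $d<d_0$ and $u_{d+1}=2u_d$ for $d\ge d_0$. Our potential is $V(d)=1+u_1+\dots+u_d$. If $D_t=d\ge1$, then
\[
\E(V(D_{t+1})\mid M_t)\le V(d)-q_du_d+(1-q_d)u_{d+1}\le V(d)-q_1u_d/2 .
\]
Since $V(d)=O(u_d)$, this is at most $\lambda V(d)$ for a constant $\lambda<1$, which we take to be at least $1-\alpha/4$. If $D_t=0$, then $\rho V(D_{t+1})\le\rho V(1)\le1-\alpha/4$. So in all cases
\begin{equation}\label{eq:super}
\E\big(\rho^{\mathbf 1\{D_t=0\}}V(D_{t+1})\mid M_t\big)\le\lambda V(D_t).
\end{equation}
The same estimates give $\E V(D_{t+1})\le\lambda\E V(D_t)+2$, so $\E V(D_t)\le2/(1-\lambda)$ for all $t$. Iterating \eqref{eq:super} from $t=N-k$ to $t=N-1$, and using $V\ge1$, we obtain $\E\rho^{H_\vartheta(N,k)}\le2\lambda^k/(1-\lambda)$. \qed

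\section{Some comparison inequalities}

For a random integer vector $Y$, write $\widehat Y(\xi)=\E\,e(\langle\xi,Y\rangle)$. We say that $Y'$ \emph{dominates} $Y$ if $\widehat{Y'}$ is real and $|\widehat Y|\le\widehat{Y'}$ everywhere. We call $Y$ \emph{positive} if it dominates itself. Domination is preserved by independent sums, and the zero vector dominates everything.

An $\alpha$-lazy variable has transform $1-\alpha(1-\cos2\pi t)$. So it is positive, and it is dominated by every lazier variable. We use two more comparisons.
\begin{itemize}
\item For $p\le1/2$, a $(p/2)$-lazy variable dominates a Bernoulli$(p)$ variable. Indeed $|1-p+pe(t)|^2=1-2p(1-p)(1-\cos2\pi t)$, and $\sqrt{1-2y}\le1-y$.
\item If $r\alpha\le1/2$, an $(r\alpha/2)$-lazy variable dominates a sum of at least $r$ independent $\alpha$-lazy variables. Indeed $(1-y)^r\le1-ry/2$ for $0\le ry\le1$.
\end{itemize}

Comparison with lazy variables comes from \cite{Hal,KKS}. The next lemma combines it with the monotonicity of the bias of multilinear forms, as in \cite{Lov}. A Gaussian argument that removes constants one vertex at a time appears in \cite{Zh}.

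\begin{lemma}\label{lem:reset}
Let $X=Y+Z$, where $Y$ is supported on the pairs containing a vertex $v$ and is independent of $Z$. Let $Y'$ be supported on these pairs, be independent of $Z$, and dominate $Y$. Let $Z'$ be $Z$ with all weights at $v$ set to zero. Then $b(X)\le b(Y'+Z')$.
\end{lemma}

\begin{proof}
Put $C_u=\haf(Z-v-u)$. Then $\haf X=\sum_u(Y_{vu}+Z_{vu})C_u$. Conditioning on $Z$ gives
\[
b(X)\le\E|\widehat Y(\theta C)|\le\E\widehat{Y'}(\theta C)=\E\,e(\theta\haf(Y'+Z')).\qedhere
\]
\end{proof}

We call this operation \emph{resetting} $v$. If the unrevealed weights at $v$ are positive and independent of everything else, a reset can keep them all and delete the revealed weights at $v$.

We transform a random graph by four kinds of moves.
\begin{enumerate}
\item[(M1)] Reveal some information, and pass to the conditional law.
\item[(M2)] Reset a vertex.
\item[(M3)] Let $B$ and $P$ be disjoint sets of equal size. Suppose all edges at $B$ go to $P$, and the $B\times P$ matrix is triangular with diagonal entries $\pm1$. Delete $B\cup P$.
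\item[(M4)] Suppose $w$ has exactly two edges, to $u$ and $u'$, with weights $\sigma,\sigma'\in\{\pm1\}$. Delete $w$, and \emph{merge} $u$ and $u'$ into one vertex whose weight to each other vertex $y$ is $\sigma X_{u'y}+\sigma'X_{uy}$.
\end{enumerate}
The last two moves are weighted forms of the Karp--Sipser reductions \cite{KS}. Move (M3) multiplies the hafnian by $\pm1$, and (M4) preserves it, as one sees by expanding at $w$. Both keep the graph balanced.

Thus no move decreases the expected bias. Suppose an adaptive procedure with boundedly many moves (for given $n$) ends, with probability at least $1-\delta$, at a graph whose conditional bias is at most $\beta$. Then the original bias is at most $\delta+\beta$. We use this principle in Sections 6 and 8.

A lazy vector is zero too often for our purposes, so we need positive vectors that are almost never zero. Let $\mathbf e_t$ be the coordinate vector of $t$.

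\begin{definition}
A \emph{dart into $T$} is a positive random vector
\[
\mathbf e_{t_1}+\mathbf e_{t_2}+\mathbf e_{t_3}-\mathbf e_{t_4}-\mathbf e_{t_5}-\mathbf e_{t_6}
\]
whose \emph{draws} $t_i\in T$ satisfy $\Prob(t_i=t\mid t_1,\dots,t_{i-1})\le7/|T|$ for all $i$ and $t$.
\end{definition}

\begin{lemma}\label{lem:dart}
Let the support of $Y$ be a uniform $k$-subset of $T$, where $6\le k\le|T|/10$. Suppose its non-zero entries are all $1$, or are independent uniform signs. Then some dart into $T$ dominates $Y$.
\end{lemma}

\begin{proof}
Partition $T$ uniformly at random into a set of size $k-6$ and six sets $T_1,\dots,T_6$ whose sizes are as equal as possible. Then $|T_i|\ge|T|/7$. The first set, together with one uniform element from each $T_i$, is a uniform $k$-subset. With $z_i=|T_i|^{-1}\sum_{t\in T_i}e(\xi_t)$, we get in both cases
\[
|\widehat Y(\xi)|\le\E\prod_{i=1}^6|z_i|\le\E\,\frac16\sum_{i=1}^6|z_i|^6 .
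\]
The right side is the transform of the dart obtained by choosing the partition, then a uniform index $i$, and then six independent uniform elements of $T_i$.
\end{proof}

\begin{lemma}\label{lem:nice}
\textup{(a)} With probability $1-O(|T|^{-3})$, a dart into $T$ draws at least two elements exactly once.

\textup{(b)} Let $l\le10^{-8}|T|$ independent darts into $T$ be the rows of a matrix. With probability $1-O(|T|^{-2})$, some $l$ columns form, after reordering rows and columns, a triangular matrix with diagonal entries $\pm1$.
\end{lemma}

\begin{proof}
If (a) fails, then at least three draws repeat an earlier draw. This has probability $O(|T|^{-3})$.

For (b), suppose that some $j$ darts together draw no element exactly once. Then at least $3j$ of their $6j$ draws repeat an earlier one. The probability that such a set of darts exists is at most
\[
\sum_{j=1}^l\Big(\frac{el}j\Big)^j2^{6j}\Big(\frac{42j}{|T|}\Big)^{3j}\le\sum_{j=1}^l\Big(\frac{j^2}{2|T|^2}\Big)^j=O(|T|^{-2}).
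\]
Otherwise, choose an element drawn exactly once, set aside the dart that drew it, and repeat with the remaining darts. This produces the triangular matrix.
\end{proof}

\section{Proof of Lemma \ref{lem:plant}}

Reset the vertices one after another so that all weights become independent and $\alpha$-lazy. In the first model, also delete the weights inside each half of a bisection. Halving $n$ in that case, we may assume that the graph is bipartite with $n$ rows and $n$ columns.

\emph{A gadget.} We plant a gadget in the manner of Valiant \cite{Val}. Fix \emph{terminal} rows $r_1,\dots,r_k$ and terminal columns $s_1,\dots,s_k$. The gadget has further columns $b_i,d_i,f_i$ and rows $x_i,y_i$ for $1\le i\le k$, rows $t_i$ for $1\le i<k$, and one row $z$. Its edges are as follows:
\begin{itemize}
\item $x_i$ has weights $1,1,1,1$ to $s_i,b_i,f_i,d_i$;
\item $y_i$ has weights $1,1,-1,-1$ to $s_i,b_i,f_i,d_i$;
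\item $f_i$ has weight $1$ to $r_i$, and $t_i$ has weight $1$ to $d_i$ and to $b_{i+1}$;
\item $z$ has weight $z_i$ to $d_i$.
\end{itemize}
Attach the gadget to a square matrix that contains the terminals. Let $P_j$ be the permanent of that matrix with $r_1,\dots,r_j$ and $s_1,\dots,s_j$ deleted. We claim that the permanent of the whole graph is
\begin{equation}\label{eq:gadget}
2^k\sum_{j=1}^k(-1)^{k-j}z_jP_j .
\end{equation}

Sum over the two ways of matching $x_i,y_i$ to a given set of two columns. The set $\{s_i,b_i\}$ contributes $2$, the set $\{f_i,d_i\}$ contributes $-2$, and the other four sets contribute $0$. Call $i$ \emph{on} in the first case and \emph{off} in the second. If $i$ is on, then $f_i$ must be matched to $r_i$, so the gadget uses both $r_i$ and $s_i$. If $i$ is off, it uses neither, and $b_i$ must be matched to $t_{i-1}$. In particular $1$ is on.

Suppose $z$ is matched to $d_j$. If $i<j$ is on, then $d_i$ takes $t_i$, which forces $i+1$ to be on. On the other hand $t_j$ must take $b_{j+1}$, so $j+1$ is off. Then $t_{j+1}$ must take $b_{j+2}$, and so on. Hence exactly $1,\dots,j$ are on, which proves \eqref{eq:gadget}.

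\emph{Planting.} Call all non-terminal vertices \emph{fresh}, and reserve one fresh row as $z$. It is never chosen below. We place the other $6k-1$ vertices of the gadget one at a time, columns first, so that each has at most four edges to terminals and earlier vertices. Throughout, the pairs with a fresh end and the pairs of terminals carry independent unrevealed $\alpha$-lazy weights. At most one vertex at a time is \emph{spoiled}. The procedure runs in rounds of two kinds.

If no vertex is spoiled, choose a fresh vertex $w$ on the side of the next gadget vertex. Reset it so that it keeps only its weights to fresh vertices and to its prescribed neighbors, and reveal the latter. With probability at least $(\alpha/2)^4$ they are as prescribed, and $w$ is placed. Otherwise $w$ is spoiled. In either case $w$ is no longer fresh.

If $w$ is spoiled, choose a fresh vertex $u$ opposite to $w$. Reset it so that it keeps only its weights to $w$ and to fresh vertices, and reveal them. With probability $\alpha$ the weight of $uw$ is non-zero, and we select that edge. Otherwise we select an edge from $u$ to a fresh vertex other than $z$. Delete the unselected edges at $u$ by resetting their other ends, which are fresh. Then remove the two ends of the selected edge by (M3).

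Allow at most $n/4$ rounds. Each uses at most one fresh vertex from each side, so if $c_1\le1/10$, more than $n/2$ fresh vertices always remain on each side. Hence an edge can always be selected, except with probability $O(e^{-cn})$. Given the past, two consecutive rounds place a vertex with probability at least $\alpha(\alpha/2)^4$. For small $c_1$, Chernoff's bound shows that the gadget is completed with probability $1-O(e^{-cn})$.

Now reset the fresh vertices so as to delete their weights to placed vertices, except that $z$ keeps its weights to the $d_i$ and nothing else. What remains is the gadget, with independent $\alpha$-lazy $z_i$, attached to an independent $\alpha$-lazy square matrix of some order $N\ge k$. Order that matrix so that $P_j=\per M_{N-j}$. Averaging over the $z_j$ in \eqref{eq:gadget} shows that the bias is
\[
\E\prod_{j=1}^k\big(1-\alpha+\alpha\cos(2\pi\,2^k\theta P_j)\big).
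\]
Every factor lies in $[0,1]$, and the factor of a heavy minor is at most $\rho$. \qed

\section{Proof of Lemma \ref{lem:reveal}}

Split each side into four blocks as evenly as possible, and let $G=G_t$, where $t=p$ or $t=\tau$. With probability $1-O(e^{-cn})$, no vertex owns more than $n/100$ edges.

If $np\ge100\ln n$, Chernoff's bound shows that every vertex owns at least $12\ln n$ edges with probability $1-O(n^{-2})$. It then suffices to reveal these numbers and take $A=\emptyset$.

In the remaining cases we use two densities $p_1\le p_2\le100\ln n/n$. For Theorem \ref{thm:main} take $p_1=p_2=p$. For Theorem \ref{thm:hit} take $p_1=0.9\ln n/n$, $p_2=1.1\ln n/n$ and $\ep=0.4$. The first two moments of the number of isolated vertices show that $p_1<\tau\le p_2$ with probability $1-O(n^{-0.1})$.

Call a vertex \emph{low} if it owns fewer than $(\ln n)/500$ edges of $G_{p_1}$, and \emph{tiny} if its degree in $G_{p_1}$ is at most $8$. Isolated vertices of $G$ are tiny, and tiny vertices are low. Let $L$ be the set of low vertices.

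Even if we ignore the edges to a given set of $21$ vertices, the number of edges of $G_{p_1}$ owned by a vertex is binomial with mean $\mu\ge(\ln n)/8$. The bound $e^{-\mu}(e\mu/j)^j$ for the probability of being at most $j<\mu$ shows that it falls below $(\ln n)/500$ with probability at most $n^{-1/9}$. These events are independent for different vertices. Similarly, a vertex is tiny with probability at most $n^{-1/2-\ep+o(1)}$. Therefore the following hold with probability $1-O(n^{-c})$.
\begin{enumerate}
\item[(a)] $|L|\le n^{0.9}$.
\item[(b)] No two tiny vertices are within distance $2$ in $G_{p_2}$.
\item[(c)] No connected subgraph of $G_{p_2}$ on at most $21$ vertices contains ten low vertices.
\item[(d)] No such subgraph contains both a cycle and a low vertex.
\end{enumerate}
Indeed, (a) is Markov's inequality. The expected number of pairs violating (b) is $O(n^2(p_2+np_2^2))\,n^{-1-2\ep+o(1)}=n^{-2\ep+o(1)}$. For (c) and (d) we count spanning trees and spanning unicyclic subgraphs on $j\le21$ vertices. Their expected numbers are $O(n^jp_2^{j-1}n^{-10/9})$ and $O(n^jp_2^jn^{-1/9})$, and both are at most $n^{-1/9+o(1)}$.

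Assume (a)--(d). Consider a matching in $G$ in which every edge contains a low vertex, and let $v$ be uncovered. By (d), the covered neighbors of $v$ lie in different edges of the matching. By (c), it follows that
\begin{equation}\label{eq:few}
\text{$v$ has at most $9$ covered neighbors, and at most $8$ if $v$ is low.}
\end{equation}

Match each non-isolated tiny vertex to a neighbor. By (b), these edges are disjoint. Every other non-isolated low vertex has at least $9$ neighbors, so by \eqref{eq:few} we can extend the matching greedily until it covers all non-isolated low vertices. Let $A$ be the set of covered vertices. By (c), a component of $G[A]$ contains at most nine edges of the matching, and by (d) it is a tree. A forest has at most one perfect matching, so $\haf G[A]=\pm1$.

We now specify what is revealed. First reveal $L$ and the labels and signs of all pairs meeting $L$. This determines the isolated vertices. It also determines $\tau$ when $\tau>p_1$, since the last isolated vertex is then low. Run the construction of the matching by a fixed rule; it examines only edges meeting $L$. Then reveal the labels and signs of all pairs meeting $A$. Finally, for each $v\notin L\cup A$, reveal the number $k_v$ of edges of $G$ that it owns to vertices outside $L\cup A$.

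We do not condition on (a)--(d). They serve only to show that, with probability $1-O(n^{-c})$, the revealed data have the following properties: the construction succeeds, $|L|\le n^{0.9}$, $|A|\le2n^{0.9}$, $\haf G[A]=\pm1$, and
\[
(\ln n)/500-9\le k_v\le n/100 .
\]
The lower bound comes from \eqref{eq:few}.

Nothing has been revealed about the free pairs outside $L\cup A$. For each $v\notin L\cup A$, the conditioning on its remaining owned pairs is symmetric in those pairs and involves no other unrevealed label. So the edges it owns form a uniform $k_v$-subset, independently for different $v$. Since $L\setminus A$ is the set of isolated vertices, $G^\circ$ is $(n,t)$-layered. \qed

\section{Proof of Lemma \ref{lem:compress}}

Put $\alpha=p/2$; in this section \emph{lazy} means $\alpha$-lazy. Let $\eta>0$ be a sufficiently small absolute constant. A dart from $v$ into a set $T$ will mean a dart into the part of $T$ opposite to $v$.

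We merge part of $S$ into \emph{hubs}, each made of at least $K$ vertices, and then remove everything except the hubs. The order of removal follows the arrows: the leftovers of each block are absorbed by the next block, and those of $U_3$ by the hubs. We first describe three routines.

\medskip
\emph{Probing.} Suppose the weights from $v$ to a set $O$ of at least $\eta n-1$ opposite vertices are lazy, and independent of each other and of everything else. To \emph{probe} $O$ is to reveal how many of them are non-zero. The probe \emph{succeeds} if this number lies between $6$ and $|O|/10$. In that case, by Lemma \ref{lem:dart}, a dart into $O$ dominates these weights.

Since $\alpha n\to\infty$ and $\alpha\le p_0$, each probe succeeds with conditional probability $1-o(1)$. Each vertex will probe at most twice. So with probability $1-O(e^{-n})$, at most $\eta n$ probes fail in the entire procedure. We stop and declare failure if this number is exceeded.

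\medskip
\emph{Emptying.} A vertex is \emph{stranded on $T$} if its weights consist only of a dart into $T$, independent of everything else. A set $U$ is \emph{ready for $T$} if the pairs inside $U$ have lazy weights, each vertex of $U$ has a dart into $T$, there are no other weights at $U$, and all these variables are independent of each other and of the rest of the graph.

Suppose $U$ is ready for $T$ and its sides differ in size by at most $\Delta$ (with $\Delta=0$ in the first model). Call the vertices of $U$ \emph{open}. While every side has at least $\eta n$ open vertices, choose an open $v$ and probe the set of open vertices opposite to it.
\begin{itemize}
\item If the probe fails, reset $v$ so that it keeps only its dart into $T$. It is now stranded, and no longer open.
\item If the probe succeeds, reset $v$ so that it has only a dart into the probed set, and reveal this dart. By Lemma \ref{lem:nice}(a), with probability $1-O(n^{-3})$ some $u$ is drawn exactly once. Reset the other vertices drawn, deleting their weights to $v$ and keeping their unrevealed weights, which are positive. Remove $v$ and $u$ by (M3).
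\end{itemize}
After each step the open set is again ready for $T$, and its sides differ by at most $\Delta+\eta n$. When the loop ends, strand the remaining open vertices. With probability $1-O(n^{-2})$, all of $U$ has then been removed or stranded, and at most $\Delta+4\eta n$ of its vertices are stranded.

\medskip
\emph{Absorbing.} Let $B$ be a set of at most $25\eta n$ vertices stranded on $T$, where $T$ has at least $n/(40K)$ vertices on each side. Reveal their darts and apply Lemma \ref{lem:nice}(b) to each side. With probability $1-O(n^{-2})$ we find $P\subset T$ with $|P|=|B|$ such that the $B\times P$ matrix is triangular with diagonal entries $\pm1$. Reset every vertex of $T\setminus P$ in a way that deletes its weights to $B$; we specify the resets at each use. Then remove $B\cup P$ by (M3).

\medskip
We now give the procedure. In each reset, all weights that are not explicitly kept or replaced are deleted. This includes the constant weights to $A$.

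\medskip
\emph{Step 1: resetting $S$.} Reset the vertices of $S$ one at a time. By Lemma \ref{lem:dart}, we may replace the edges that a vertex owns by a dart into $U_1$. We replace its free weights to $S$ and $U_3$ by lazy ones.

\medskip
\emph{Step 2: building hubs.} On each side, call $\lfloor n/12\rfloor$ vertices of $S$ \emph{candidates} and the others \emph{workers}. Each has \emph{mass} $\mu=1$, and masses add under merging. A candidate is \emph{light} if its mass is less than $K$.

We maintain the following structure on the vertices of $S$ that are not stranded. The weight between $u$ and $v$ is a sum of $\mu(u)\mu(v)$ lazy variables. The weight from $u$ to a vertex of $U_3$ is a sum of $\mu(u)$ lazy variables. The weights from $u$ to $U_1$ are a sum of $\mu(u)$ darts. All summands are independent. Positive vectors have symmetric laws, so (M4) preserves this structure.

While some side has at least $\eta n$ light candidates, let $O$ be the set of these and take an unused worker $w$ opposite to them. Reset $w$ so that it keeps its dart and has a single lazy weight to each vertex of $O$. Then probe $O$. If the probe fails, strand $w$ on $U_1$. If it succeeds, reset $w$ so that it has only a dart into $O$, and reveal the dart. By Lemma \ref{lem:nice}(a), with probability $1-O(n^{-3})$ two candidates are drawn exactly once. Reset the other candidates drawn, deleting their weights to $w$ and keeping all the rest, and apply (M4).

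There are at most $n/12$ merges on each side, so the workers do not run out. At the end, the light candidates on a side have total mass at most $K\eta n$. The other candidates on that side have total mass at least $n/16$, and each has mass less than $2K$. We can therefore choose exactly $h=\lceil n/(40K)\rceil$ of them on each side as hubs. Let $H$ be the set of hubs.

Reset each hub so that it keeps its weights to other hubs and has a single lazy weight to each opposite vertex of $U_3$. Let $S'$ consist of the vertices of $S$ that are neither hubs nor stranded. Reset them so that $S'$ is ready for $U_1$. Each merge removed one vertex from each side, so the sides of $S'$ differ by at most $2\eta n$.

\medskip
\emph{Step 3: testing $U_3$.} Every $v\in U_3$ probes the hubs opposite to it. Let $W$ be the set of vertices whose probe fails, and put $U_3'=U_3\setminus W$. Reset each $v\in W$, replacing the edges that it owns by a dart into $U_1$. This strands $W$ on $U_1$, and deletes the edges from $U_2$ to $W$.

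For each $u\in U_2$, reveal how many of its owned edges remain. The set $W$ is independent of these edges and has at most $\eta n$ vertices. So $u$ loses at least half of them with probability at most
\[
2^{k_u}(5\eta)^{k_u/2}\le n^{-3},
\]
since $k_u\ge10^{-3}\ln n$ and $\eta$ is small. Thus, with probability $1-O(n^{-2})$, every $u\in U_2$ still owns between $6$ and $n/100$ edges. Given their number, they form a uniform subset of the pairs from $u$ to $U_3'$.

\medskip
\emph{Step 4: removing the blocks.} We empty and absorb four times.
\begin{enumerate}
\item[(i)] Empty $S'$. At most $8\eta n$ vertices are now stranded on $U_1$, counting those from Steps 2 and 3. Absorb them with a set $P_1\subset U_1$. In resetting a vertex of $U_1\setminus P_1$, replace the edges that it owns by a dart into $U_2$, and its free weights to $U_1\setminus P_1$ by lazy ones. Now $U_1\setminus P_1$ is ready for $U_2$.
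\item[(ii)] Empty $U_1\setminus P_1$, and absorb the stranded vertices with a set $P_2\subset U_2$. Reset $U_2\setminus P_2$ as in (i), using the owned edges that survived Step 3. Now $U_2\setminus P_2$ is ready for $U_3'$.
\item[(iii)] Empty $U_2\setminus P_2$, and absorb the stranded vertices with a set $P_3\subset U_3'$. Every vertex of $U_3'\setminus P_3$ made a successful probe in Step 3. In resetting it, replace its weights to $H$ by a dart into $H$, and its free weights to $U_3'\setminus P_3$ by lazy ones. Now $U_3'\setminus P_3$ is ready for $H$.
\item[(iv)] Empty $U_3'\setminus P_3$, and absorb the stranded vertices with a set $P_4\subset H$. In resetting a hub outside $P_4$, keep only its weights to $H\setminus P_4$.
\end{enumerate}
In each of these resets, the weights that are kept or replaced are independent of the rest of the graph, as Lemma \ref{lem:reset} requires. The sides of the sets emptied in (ii), (iii) and (iv) differ by at most $9\eta n$, $14\eta n$ and $20\eta n$ respectively. So each absorption involves at most $25\eta n$ vertices.

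\medskip
With probability $1-O(n^{-2})$ all steps succeed, and the remaining vertex set is $A\cup(H\setminus P_4)$. No edge joins the two parts, because those edges were deleted in Step 1. Since $\haf X[A]=\pm1$, we may discard $A$.

The set $H\setminus P_4$ is balanced, with $n'\ge h-25\eta n\ge n/(50K)$ vertices on each side. Its weights have never been revealed. They are independent, and each is a sum of at least $K^2$ lazy variables. As $K^2\alpha\le1/2$, a last round of resets replaces them by $(K^2p/4)$-lazy variables. The resulting graph has bias $\beta(n',K^2p/4)$. \qed

\section{Open problems and further directions}

The error $n^{-c}$ in our theorems comes from crude first moment bounds, and we have not tried to find the right exponent. It would also be interesting to determine the limit law at the hitting time modulo powers of two. The gadget of Section 6 gives nothing there, because of the factor $2^k$ in \eqref{eq:gadget}.

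Lemma \ref{lem:reset} uses the fact that the hafnian is linear in the weights at a vertex. The permanent of the symmetric adjacency matrix of $G(n,p)$ is quadratic in them. We expect Theorem \ref{thm:hit} to hold for that permanent too, but our argument does not apply.

Finally, the proof needs some edges that are independent of each other. This is not available in regular graphs, which are the natural next case.

\begin{question}
Fix $d\ge3$ and an odd $m$. Is the number of perfect matchings of a random $d$-regular graph on an even number of vertices asymptotically uniform modulo $m$?
\end{question}

\end{document}
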